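\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\newcommand{\Li}{{L^\infty(\Omega)}}
\newcommand{\Lt}{{L^2(\Omega)}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{Global classical solutions and optimal $L^\infty$ bounds in the Keller-Segel system\\
with anisotropic signal production and arbitrary diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
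\maketitle

\begin{abstract}
\noindent
The Neumann problem for
\[
 \left\{\begin{array}{l}
 u_t=D\Del u-\na\cdot(u\na v),\\[1mm]
 v_t=d\Del v+\na\cdot(u\na v)-v+u
 \end{array}\right.
\]
is studied in a bounded domain $\Om\subset\R^n$ with smooth boundary. For every $n\ge1$, all $D>0$ and $d>0$, and all nonnegative initial data in $W^{1,\infty}(\Om)$, this problem is shown to have a unique global classical solution. This solution satisfies
\[
 \|u(\cdot,t)+v(\cdot,t)\|_\Li\le C\min\bigg\{\|u_0+v_0\|_\Li\,,\ \big(1+t^{-\frac n2}\big)\Big(\io u_0+e^{-t}\io v_0\Big)\bigg\}
\]
for all $t>0$, where $C$ depends only on $\Om$, $D$ and $d$. The global weak solutions which Tao and Winkler constructed for $n\le5$ coincide with it. Finally, all solutions converge to constants if and only if $D\lambda_1\ge1$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Del$.
\end{abstract}

\section{Introduction}
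In the Keller-Segel system (\cite{KS})
\begin{equation}\label{KS}
 \left\{\begin{array}{l}
 u_t=D\Del u-\na\cdot(u\na v),\\[1mm]
 v_t=d\Del v-v+u,
 \end{array}\right.
\end{equation}
a population of density $u$ moves up the gradient of a signal of concentration $v$ which it secretes itself. This feedback can overcome diffusion. Planar solutions of small mass remain bounded (\cite{NSY}), but some solutions blow up in finite time when $n=2$ (\cite{HV}), and in balls of dimension $n\ge3$ this happens at every mass level (\cite{Win}).

\medskip\noindent
{\bf Anisotropic signal production.}\quad
Janus particles emit the signal from only a part of their surface. In the modeling of such colloids this leads to an additional term $\na\cdot(u\na v)$ in the signal equation (\cite{LMPC}, \cite{TW1}), and thus to the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=D\Del u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
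 v_t=d\Del v+\na\cdot(u\na v)-v+u,\qquad & x\in\Om,\ t>0,\\[1mm]
 \frac{\pa u}{\pa\nu}=\frac{\pa v}{\pa\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Here $\Om\subset\R^n$ is a bounded domain with smooth boundary, and we assume that
\begin{equation}\label{init}
 u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\quad v_0\ge0.
\end{equation}
The analysis of (\ref{0}) was begun by Tao and Winkler, who observed that the nonlinear terms cancel in the equation for $w:=u+v$, so that
\begin{equation}\label{wv}
 w_t=D\Del w+(d-D)\Del v+u-v,\qquad v_t=\na\cdot\big((d+u)\na v\big)+u-v.
\end{equation}
In \cite{TW1} they obtained global bounded classical solutions when $n\le5$ and $|D-d|$ is small. For $n\le5$ and arbitrary $D$ and $d$, they constructed in \cite[Theorem 1.1]{TW2} global weak solutions for which $\|v(\cdot,t)\|_\Li$ and $\io e^{u^\al(\cdot,t)}$ are bounded, with some $\al>0$ depending on the size of the data. That result does not decide whether these solutions are bounded, smooth or unique. Bounded classical solutions are also known to exist when $n=1$ and $D$ is large (\cite{Zhao}, as reported in \cite{Heg}). For a variant of (\ref{0}) with sufficiently strong porous medium type diffusion of $u$, Hegenbart found global weak solutions in all dimensions (\cite{Heg}).

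\medskip\noindent
{\bf Main results.}\quad
We show that no restriction on the dimension or on the diffusion rates is needed to exclude blow-up in (\ref{0}). Moreover, solutions obey estimates which are linear in the initial data and have the same form as those for the heat equation.

\begin{theo}\label{T1}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $D>0$ and $d>0$. Then there is $C=C(\Om,D,d)>0$ such that for all $(u_0,v_0)$ satisfying (\ref{init}), the problem (\ref{0}) has a global classical solution with nonnegative components
\[
 u,v\in\bigcap_{1<p<\infty}C^0([0,\infty);W^{1,p}(\Om))\cap C^\infty(\bom\times(0,\infty)),
\]
and for all $t>0$ this solution satisfies
\begin{equation}\label{est1}
 \|u(\cdot,t)\|_\Li+\|v(\cdot,t)\|_\Li\le C\big(\|u_0\|_\Li+\|v_0\|_\Li\big)
\end{equation}
as well as
\begin{equation}\label{est2}
 \|u(\cdot,t)\|_\Li+\|v(\cdot,t)\|_\Li\le C\big(1+t^{-\frac n2}\big)\Big(\io u_0+e^{-t}\io v_0\Big).
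\end{equation}
\end{theo}

Both estimates are optimal up to the value of $C$; see the remark following Lemma \ref{L52}. By (\ref{est2}), the eventual size of a solution is at most a fixed multiple of the population mass. Since the estimates are linear, they remain valid with the same $C$ if both terms $\na\cdot(u\na v)$ in (\ref{0}) are multiplied by any $\chi>0$, because then $(\chi u,\chi v)$ solves (\ref{0}).

Uniqueness holds in a class which contains the solutions from \cite{TW2}. These are therefore bounded, and smooth for $t>0$.

\begin{theo}\label{T2}
In the setting of Theorem \ref{T1}, let $\tilde u,\tilde v\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$ be nonnegative with $\tilde v\in L^\infty_{loc}(\bom\times[0,\infty))$, and suppose that
\begin{align*}
 -\int_0^\infty\!\!\io\tilde u\vp_t-\io u_0\vp(\cdot,0)&=-\int_0^\infty\!\!\io(D\na\tilde u-\tilde u\na\tilde v)\cdot\na\vp,\\
 -\int_0^\infty\!\!\io\tilde v\vp_t-\io v_0\vp(\cdot,0)&=-\int_0^\infty\!\!\io(d+\tilde u)\na\tilde v\cdot\na\vp+\int_0^\infty\!\!\io(\tilde u-\tilde v)\vp
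\end{align*}
for all $\vp\in C_0^\infty(\bom\times[0,\infty))$. Then $(\tilde u,\tilde v)=(u,v)$ a.e.~in $\Om\times(0,\infty)$.
\end{theo}

Boundedness also allows us to determine exactly for which parameters all spatial structure disappears in the long run. Let $\lambda_1$ be the first positive eigenvalue of $-\Del$ in $\Om$ under Neumann conditions.

\begin{theo}\label{T3}
Let $n,\Om,D$ and $d$ be as in Theorem \ref{T1}. If $D\lambda_1\ge1$, then whenever (\ref{init}) holds, both $u(\cdot,t)$ and $v(\cdot,t)$ converge to $\frac1{|\Om|}\io u_0$ in $L^\infty(\Om)$ as $t\to\infty$. If $D\lambda_1<1$, then (\ref{0}) has a smooth positive steady state which is not constant.
\end{theo}

\noindent
{\bf Main ideas.}\quad
In the first equation of (\ref{wv}), a bound for $v$ just fails to give a bound for $w$, since each dyadic scale may contribute to $w$ an amount comparable to the spatial oscillation of $v$ at that scale. We therefore look at a point where $w$ takes a nearly maximal value $N$, and suppose that $N$ is much larger than a bound $K$ for $v$. We compare the diffusivity $d+u$ with the constant $A=d+N$. It turns out that oscillations of $w$ act back on those of $v$ only through the small factor $\sqrt{K/A}$. Both oscillations then decay geometrically along dyadic scales, and summation bounds $N$ by a multiple of $K$ plus a local mean of $w$ (Lemma \ref{Lkey}).

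Two difficulties arise in keeping the constants independent of $A$. First, $v$ evolves on the time scale $r^2/A$, and $w$ on the time scale $r^2/D$. We link the two through $L^4$ means in time. Second, $(d+u)/A$ has no uniform positive lower bound. We deal with this by a decomposition of the flux (Lemma \ref{Ldecay}).

The variable $w$ is taken from \cite{TW1} and \cite{TW2}. Comparison with caloric functions is Campanato's method (\cite{Cam}), and cylinders adapted to the size of the solution come from DiBenedetto's intrinsic scaling (\cite{DiB}). We also use Nash's smoothing argument (\cite{Nash}), a commutator estimate in the spirit of DiPerna and Lions (\cite{DL}), and a mountain pass construction modeled on that of Lin, Ni and Takagi (\cite{LNT}). A different local regularity argument has recently led to global classical solutions for chemotaxis with signal consumption (\cite{SWY}).

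\section{Preliminaries}
Throughout the paper, $C$ denotes positive constants which may change from line to line and which depend only on $\Om$, $D$ and $d$. Further dependencies are indicated explicitly. In this section, $D$ and $d$ play no role.

\subsection{Cylinders, cut-off functions and linear theory}
Given a reference point $(x_0,t_0)\in\bom\times\R$, for $r>0$, $\mu>0$ and $t\le t_0$ we put
\[
 \Om_r:=\Om\cap B_r(x_0),\qquad
 I_r^\mu(t):=\Big(t-\frac{r^2}\mu\,,\,\min\Big\{t+\frac{r^2}\mu,t_0\Big\}\Big),\qquad
 Q_r^\mu(t):=\Om_r\times I_r^\mu(t),
\]
so that $\frac{r^2}\mu\le|I_r^\mu(t)|\le\frac{2r^2}\mu$. The mean value of a function $y$ over a set $Q$ is denoted by $\av y_Q$, and
\[
 \|y\|_Q:=\av{|y|^2}_Q^{\frac12},\qquad [y]_Q:=\big\|y-\av y_Q\big\|_Q=\min_{c\in\R}\|y-c\|_Q.
\]

\begin{lem}\label{Lgeo}
There is $r_0=r_0(\Om)\in(0,\frac12]$ such that the following holds for all reference points, all $t\le t_0$ and all $r\in(0,r_0]$.
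\begin{itemize}
\item[i)] $|\Om_r|\ge r^n/C$.
\item[ii)] There is $\zeta_r\in C^\infty(\bom;[0,1])$, supported in $\bom\cap B_r(x_0)$, such that $\zeta_r=1$ in $\Om_{r/2}$, $\frac{\pa\zeta_r}{\pa\nu}=0$ on $\pO$ and $r|\na\zeta_r|+r^2|\Del\zeta_r|\le C$.
\item[iii)] If $h\in L^2(I_r^1(t);W^{1,2}(\Om_r))$ is a weak solution of $h_t=\Del h$ in $Q_r^1(t)$ with $\frac{\pa h}{\pa\nu}=0$ on $\pO\cap B_r(x_0)$, then
\[
 \osc_{Q^1_{\theta r}(t)}h\le C\theta\av{|h|}_{Q_r^1(t)}\qquad\mbox{for all }\theta\in(0,\tfrac12].
\]
\end{itemize}
\end{lem}
\begin{proof}
The domains $\frac1r(\Om-x_0)$ are smooth uniformly with respect to $x_0$ and $r\le r_0$. This gives i). It also shows that the standard local maximum and Schauder estimates for the Neumann problem (\cite[Chapters IV and VI]{Lie2}) yield $r|\na h|+r^2|h_t|\le C\av{|h|}_{Q_r^1(t)}$ in $Q^1_{3r/4}(t)$. This implies iii), since for small $r_0$ each point of $\Om_{\theta r}$ can be joined to $x_0$ by a path in $\bom$ of length less than $\frac32\theta r$.

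For ii), take $r_0$ so small that $\varrho:={\rm dist}(\cdot,\pO)$ and the nearest point projection $\pi$ onto $\pO$ are smooth in $\{\varrho\le r_0\}$. Fix $\xi\in C^\infty(\R;[0,1])$ with $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[\frac54,\infty)$. The map $X(x):=x+\xi(10\varrho(x)/r)(\pi(x)-x)$ equals $\pi$ near $\pO$, and it satisfies $|X(x)-x|\le\frac r8$ and $|\na X|+r|\na^2X|\le C$. Hence $\zeta_r:=\xi(\frac8{5r}|X-x_0|)$ has the stated properties.
\end{proof}

We write $(\psi_k)_{k\ge0}$ for an orthonormal basis of $L^2(\Om)$ consisting of Neumann eigenfunctions of $-\Del$, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$. The kernel $G$ of the Neumann heat semigroup $(e^{t\Del})_{t\ge0}$ satisfies
\begin{equation}\label{kernel}
 |\na_xG(x,x',t)|\le Ct^{-\frac{n+1}2}e^{-\frac{|x-x'|^2}{Ct}}\qquad\mbox{for all $x,x'\in\Om$ and }t\in(0,1]
\end{equation}
(\cite{EI}; see also \cite[Lemma 2.2]{SWY}). In particular,
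\begin{equation}\label{grad}
 \|\na e^{t\Del}\vp\|_\Li\le Ct^{-\frac12}\|\vp\|_\Li\qquad\mbox{for all $\vp\in L^\infty(\Om)$ and }t\in(0,1].
\end{equation}
The following two known facts will be used only after boundedness has been established.

\begin{lem}\label{Llin}
Let $L>0$, $\sigma>0$, $\al\in(0,1)$ and $t_2>t_1+\sigma$. Suppose that $y,a,F$ and $f$ are smooth in $\bom\times[t_1,t_2]$, that $\frac1L\le a\le L$ and $|y|+|F|+|f|\le L$, and that
\[
 y_t=\na\cdot(a\na y+F)+f\quad\mbox{in }\Om\times(t_1,t_2),\qquad \tfrac{\pa y}{\pa\nu}=F\cdot\nu=0\quad\mbox{on }\pO\times(t_1,t_2).
\]
\begin{itemize}
\item[i)] There are $\gamma\in(0,1)$ and $c>0$, depending only on $\Om,L$ and $\sigma$, such that the norm of $y$ in $C^{\gamma,\frac\gamma2}(\bom\times[t_1+\sigma,t_2])$ is at most $c$.
\item[ii)] If in addition the norms of $a$ and $F$ in $C^{\al,\frac\al2}(\bom\times[t_1,t_2])$ are at most $L$, then the same holds for $\na y$, with $\gamma$ and $c$ also depending on $\al$.
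\end{itemize}
\end{lem}
\begin{proof}
These are the H\"older estimates from \cite{PV} and the gradient estimates from \cite[Theorems 1.1 and 1.2]{Lie1}, applied on time intervals of length $\sigma$ to the product of $y$ with a temporal cut-off function.
\end{proof}

\subsection{A decay estimate for mean oscillations}
The next lemma will be applied to both equations in (\ref{wv}). It is important that the vector field $F$ enters only through its $L^1$ norm.

\begin{lem}\label{Lstep}
Let $\mu>0$, $r\in(0,r_0]$, $t\le t_0$, $I:=I_r^\mu(t)$ and $Q:=Q_r^\mu(t)$. Suppose that $y\in C^1(\bom\times\overline I)$, $g\in L^2(I;W^{1,2}(\Om))$, $F\in L^2(\Om\times I;\R^n)$ and $f\in L^2(\Om\times I)$ satisfy
\begin{equation}\label{step0}
 \io y_t\vp=-\mu\io(\na y+\na g+F)\cdot\na\vp+\io f\vp\qquad\mbox{a.e.~in $I$, for all }\vp\in W^{1,2}(\Om).
\end{equation}
Then for all $\theta\in(0,\frac14]$, and with $C$ independent of $\mu$,
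\[
 [y]^2_{Q^\mu_{\theta r}(t)}\le C\theta^2[y]_Q^2+C\theta^{-n-2}\Big\{\|g\|_Q^2+\frac{r^4}{\mu^2}\|f\|_Q^2+r\av{|F|}_Q\cdot\osc_Qy\Big\}.
\]
\end{lem}
\begin{proof}
After rescaling time we may assume that $\mu=1$. Let $\zeta:=\zeta_r$, and let $\phi_1,\phi_2\in L^2(I;W^{1,2}(\Om))$ be the weak solutions of
\[
 \phi_{1t}=\na\cdot(\na\phi_1+\zeta F)\qquad\mbox{and}\qquad\phi_{2t}=\na\cdot\big(\na\phi_2+\na(\zeta g)\big)+\zeta f
\]
in $\Om\times I$ which have zero total flux through $\pO$ and vanish at $t_1:=\inf I$. For $s\in I$ and $\vp\in L^\infty(\Om)$ we have
\[
 \io\phi_1(\cdot,s)\vp=-\int_{t_1}^s\io\zeta F(\cdot,\sigma)\cdot\na e^{(s-\sigma)\Del}\vp\,d\sigma .
\]
By (\ref{grad}), therefore, $\|\phi_1(\cdot,s)\|_{L^1(\Om)}\le C\int_{t_1}^s(s-\sigma)^{-\frac12}\|F(\cdot,\sigma)\|_{L^1(\Om_r)}d\sigma$, and hence
\begin{equation}\label{step1}
 \av{|\phi_1|}_Q\le Cr\av{|F|}_Q.
\end{equation}
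The coefficients $a_k,g_k$ and $f_k$ of $\phi_2,\zeta g$ and $\zeta f$ with respect to $\psi_k$ satisfy $a_k'+\lambda_ka_k=-\lambda_kg_k+f_k$. Young's convolution inequality gives $\|a_k\|_{L^2(I)}\le\|g_k\|_{L^2(I)}+|I|\,\|f_k\|_{L^2(I)}$, so that
\begin{equation}\label{step2}
 \|\phi_2\|_Q\le\|g\|_Q+2r^2\|f\|_Q.
\end{equation}
Since $\zeta=1$ in $\Om_{r/2}$, Lemma \ref{Lgeo} iii) applies to $y-\av y_Q-\phi_1-\phi_2$ in $Q^1_{r/2}(t)$. For a.e.~$q,q'\in Q':=Q^1_{\theta r}(t)$ we thus find that $|y(q)-y(q')|\le\xi_1+\xi_2$, where
\[
 \xi_1:=C\av{|\phi_1|}_Q+|\phi_1(q)|+|\phi_1(q')|,\qquad
 \xi_2:=C\theta[y]_Q+C\|\phi_2\|_Q+|\phi_2(q)|+|\phi_2(q')|.
\]
As also $|y(q)-y(q')|\le\osc_Qy$, it follows that
\[
 |y(q)-y(q')|^2\le\Big(\min\big\{\osc_Qy,\xi_1\big\}+\xi_2\Big)^2\le2\xi_1\osc_Qy+2\xi_2^2.
\]
The mean of the left-hand side over $Q'\times Q'$ equals $2[y]_{Q'}^2$. Since $|Q|\le C\theta^{-n-2}|Q'|$, the claim follows from (\ref{step1}) and (\ref{step2}).
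\end{proof}

\section{Local solutions and basic properties}
We work directly with classical solutions of (\ref{0}), starting from the following statement (cf.~\cite[Lemma 3.1]{TW1}).

\begin{lem}\label{Lloc}
Assume (\ref{init}), and let $p>\max\{n,2\}$. Then there are $\tm\in(0,\infty]$ and nonnegative functions $u,v\in C^0([0,\tm);W^{1,p}(\Om))\cap C^\infty(\bom\times(0,\tm))$ which solve (\ref{0}) classically, and which are such that
\begin{equation}\label{ext}
 \mbox{if $\tm<\infty$,\quad then}\quad\limsup_{t\nearrow\tm}\Big\{\|u(\cdot,t)\|_{W^{1,p}(\Om)}+\|v(\cdot,t)\|_{W^{1,p}(\Om)}\Big\}=\infty.
\end{equation}
Moreover, $w:=u+v$ satisfies (\ref{wv}), and with $m(t):=\io u_0+e^{-t}\io v_0$ we have
\begin{equation}\label{mass}
 m(t)\le\io w(\cdot,t)\le2m(t)\qquad\mbox{for all }t\in[0,\tm).
\end{equation}
\end{lem}
\begin{proof}
The diffusion matrix in (\ref{0}) is triangular, and its eigenvalues $D$ and $d+u$ are positive for $u>-d$. Amann's theory (\cite[Sections 14 and 15]{Am}) therefore provides a maximal solution of the stated regularity, which can be continued as long as it stays bounded in $W^{1,p}(\Om)$ and $u$ stays away from $-d$. Testing the first equation with $\min\{u,0\}$ and using Gronwall's lemma shows that $u\ge0$, and then $v\ge0$ by comparison. Finally, $\io u=\io u_0$ and $\io v=e^{-t}\io v_0+(1-e^{-t})\io u_0$.
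\end{proof}

From now on $(u,v)$ denotes this solution, and we write $w_0:=u_0+v_0$ and $f:=u-v$. Then $0\le u\le w$, $0\le v\le w$ and $|f|\le w$. The cancellation in (\ref{wv}) limits the speed at which mass can accumulate.

\begin{lem}\label{Lmass}
If $x_0\in\bom$, $r\in(0,\frac{r_0}2]$ and $t\in[0,2r^2]\cap[0,\tm)$, then $\int_{\Om_r}w(\cdot,t)\le Cr^n\|w_0\|_\Li$.
\end{lem}
\begin{proof}
Since $w_t=\Del(Du+dv)+f$, we have
\begin{equation}\label{locmass}
 \bigg|\frac d{dt}\io\zeta_{2r}w\bigg|=\bigg|\io(Du+dv)\Del\zeta_{2r}+\io\zeta_{2r}f\bigg|\le\frac C{r^2}\int_{\Om_{2r}}w.
\end{equation}
The set $\Om_{2r}$ can be covered by $5^n$ balls of radius $r$ with centers in $\bom$. Therefore $M(t):=\sup_{x\in\bom}\int_{\Om\cap B_r(x)}w(\cdot,t)$ satisfies $M(t)\le Cr^n\|w_0\|_\Li+Cr^{-2}\int_0^tM(s)ds$, and Gronwall's lemma applies.
\end{proof}

Our estimates for $v$ use nothing about the diffusivity $d+u$ except its lower bound.

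\begin{lem}\label{Lv}
For $0<s<t<\tm$ with $t-s\le1$, we have
\begin{align}
 \|v(\cdot,t)\|_\Li&\le\|v_0\|_\Li+t\sup_{\Om\times(0,t)}w,\label{v1}\\
 \|v(\cdot,t)\|_\Li&\le C(t-s)^{-\frac n2}\io v(\cdot,s)+(t-s)\sup_{\Om\times(s,t)}w.\label{v2}
\end{align}
\end{lem}
\begin{proof}
The comparison principle gives (\ref{v1}). It also gives $v(\cdot,t)\le{\cal T}(t,s)v(\cdot,s)+(t-s)\sup_{\Om\times(s,t)}w$, where ${\cal T}$ is the evolution operator of the Neumann problem for the linear equation $y_t=\na\cdot((d+u)\na y)$. If $y\ge0$ solves this problem and $\io y=1$, then by the Gagliardo-Nirenberg inequality,
\[
 \frac d{dt}\io y^2\le-2d\io|\na y|^2\le-\frac1C\Big(\io y^2\Big)^{1+\frac2n}+C.
\]
Hence ${\cal T}(t,s)$ maps $L^1(\Om)$ to $L^2(\Om)$ with norm at most $C(t-s)^{-\frac n4}$. Its adjoint is the evolution operator of the same equation with the coefficient reversed in time. The same bound therefore holds from $L^2(\Om)$ to $L^\infty(\Om)$, and composition at time $\frac{s+t}2$ yields (\ref{v2}).
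\end{proof}

\section{Controlling $u+v$ near its peaks}
In this section we fix a reference point $(x_0,t_0)\in\bom\times(0,\tm)$, and we abbreviate
\[
 I_r:=I_r^D(t_0)=\Big(t_0-\frac{r^2}D,t_0\Big),\qquad Q_r:=\Om_r\times I_r,\qquad
 \bar v_r(t):=\av{v(\cdot,t)}_{\Om_r},\qquad S(r):=\|v-\bar v_r\|_{Q_r}.
\]

\subsection{The influence of $v$ on $w$}
Only the spatial oscillation of $v$ affects $w$, and any power decay of it is passed on to $w$.

\begin{lem}\label{Lw}
Let $\al\in(0,1)$, $H\ge0$ and $R\in(0,r_0]$ with $R^2<Dt_0$. If $S(r)\le H(\frac rR)^\al$ for all $r\in(0,R]$, then
\[
 \|w-w(x_0,t_0)\|_{Q_r}\le C(\al)\Big\{\|w\|_{Q_R}+H+R^2\sup_{Q_R}w\Big\}\Big(\frac rR\Big)^\al\qquad\mbox{for all }r\in(0,R].
\]
\end{lem}
\begin{proof}
Let $B$ denote the expression in braces, and let $\Psi(r):=(\frac Rr)^\al[w]_{Q_r}$. We apply Lemma \ref{Lstep} with $y=w$, $\mu=D$, $t=t_0$, $g=\frac{d-D}D(v-\bar v_r)$ and $F=0$. If $\theta=\theta(\al)$ is fixed small enough, this yields
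\[
 \Psi(\theta r)\le C\theta^{1-\al}\Psi(r)+C(\al)B\le\tfrac12\Psi(r)+C(\al)B\qquad\mbox{for all }r\in(0,R].
\]
Since $\Psi\le C(\al)\|w\|_{Q_R}$ on $[\theta R,R]$, induction shows that $\Psi\le C(\al)B$ on $(0,R]$. Now $|\av w_{Q_{r/2}}-\av w_{Q_r}|\le C[w]_{Q_r}$, and $\av w_{Q_r}\to w(x_0,t_0)$ as $r\searrow0$. Summing over dyadic radii we obtain $|\av w_{Q_r}-w(x_0,t_0)|\le C(\al)B(\frac rR)^\al$, and the claim follows.
\end{proof}

\subsection{The influence of $w$ on $v$}\label{S42}
Throughout this subsection we let $N:=w(x_0,t_0)$, and we assume that $\tau\in(0,\frac{r_0^2}4]$ and $K>0$ are such that
\begin{equation}\label{H1}
 \tau<t_0,\qquad\mbox{and}\qquad w\le2N\quad\mbox{and}\quad v\le K\quad\mbox{in }\Om\times[t_0-\tau,t_0].
\end{equation}
With $A:=d+N$, we further suppose that
\begin{equation}\label{H2}
 \kappa:=\frac KA\le\frac14.
\end{equation}
We stress that the constants $C$ do not depend on $N$, $K$, $\tau$ or $(x_0,t_0)$. Let
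\[
 b:=\frac{d+u}A\qquad\mbox{and}\qquad z:=\max\Big\{-\frac A2\,,\,\min\Big\{w-N,\frac A2\Big\}\Big\}.
\]
Then $v_t=A\na\cdot(b\na v)+f$, and in $\Om\times[t_0-\tau,t_0]$ we have
\begin{equation}\label{b}
 |f|\le2N,\qquad0<b\le2,\qquad\mbox{and}\qquad b=1+\frac{z-v}A\ge\frac14\quad\mbox{wherever }|z|<\frac A2.
\end{equation}
Furthermore, $\na z=0$ a.e.~in $\{|z|=\frac A2\}$. We put
\[
 \ell:=\sqrt{1+\frac Dd},\qquad R:=\frac{\min\{1,\sqrt D\}}\ell\cdot\sqrt\tau,\qquad P_r(t):=Q_r^A(t).
\]
Since $A\ge d$, for $r\in(0,R]$ and $t\in I_r$ we have
\begin{equation}\label{incl}
 P_r(t)\subset Q_{\ell r}\subset\Om_{\sqrt\tau}\times(t_0-\tau,t_0).
\end{equation}
For these $r$ and $t$ we define
\begin{gather*}
 e(r,t):=[v]_{P_r(t)},\qquad E(r):=\bigg\{\frac1{|I_r|}\int_{I_r}e^4(r,t)\,dt\bigg\}^{\frac14},\\
 Z(r):=\sup_{s\in I_r}\|z(\cdot,s)\|_{\Om_r}+r\|\na z\|_{Q_r}.
\end{gather*}
Means over the two families of cylinders can be compared uniformly with respect to $A$.

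\begin{lem}\label{Lav}
For $r\in(0,R]$ and every nonnegative $\vp\in L^1(Q_{\ell r})$,
\begin{equation}\label{av}
 \frac1C\av\vp_{Q_r}\le\frac1{|I_r|}\int_{I_r}\av\vp_{P_r(t)}\,dt\le C\av\vp_{Q_{\ell r}}.
\end{equation}
In particular, $S(r)\le CE(r)$.
\end{lem}
\begin{proof}
Let $h:=\frac{r^2}A$, so that $h\le|I_r^A(t)|\le2h$. For $s<t_0$, the set of all $t\in I_r$ with $s\in I_r^A(t)$ is $I_r\cap(s-h,s+h)$. Its measure is at most $2h$, and for $s\in I_r$ it is at least $\min\{h,\frac{r^2}D\}\ge h\min\{1,\frac dD\}$. Thus (\ref{av}) follows from Fubini's theorem, (\ref{incl}) and Lemma \ref{Lgeo} i). For $\vp=(v-\bar v_r)^2$ we have $\av\vp_{P_r(t)}\le e^2(r,t)$, and H\"older's inequality gives the last claim.
\end{proof}

We next derive local energy inequalities. Because of the truncation in the definition of $z$, they involve $\na v$ only with the weight $b$.

\begin{lem}\label{Len}
We have
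\begin{equation}\label{en1}
 r\big\|\sqrt b\,\na v\big\|_{P_r(t)}\le C\big\{e(2r,t)+r^2N\big\}\qquad\mbox{for all $r\in(0,\frac R2]$ and }t\in I_r,
\end{equation}
and
\begin{equation}\label{en2}
 Z(r)\le C\big\{\|w-N\|_{Q_{2r}}+E(2r)+E(4r)+r^2N\big\}\qquad\mbox{for all }r\in(0,\tfrac R4].
\end{equation}
\end{lem}
\begin{proof}
Let $c:=\av v_{P_{2r}(t)}$ and $\chi(x,s):=\zeta_{2r}(x)\vartheta(s)$. Here $\vartheta\in C^1(\R;[0,1])$ vanishes at $\inf I_{2r}^A(t)$, equals $1$ on $I_r^A(t)$, and satisfies $|\vartheta'|\le\frac A{r^2}$. Testing the equation for $v$ with $\chi^2(v-c)$, and using Young's inequality and $b\le2$, we obtain
\[
 \frac12\frac d{ds}\io\chi^2(v-c)^2+\frac A2\io\chi^2b|\na v|^2\le\frac{CA}{r^2}\int_{\Om_{2r}}(v-c)^2+\frac{r^2}A\int_{\Om_{2r}}f^2.
\]
Since $|f|\le2N$ and $A\ge d$, integration over $I_{2r}^A(t)$ yields (\ref{en1}).

To prove (\ref{en2}), we instead let $\vartheta$ vanish at $\inf I_{2r}$, equal $1$ on $I_r$, and satisfy $|\vartheta'|\le\frac D{r^2}$. The function $\rho:=z\cdot(w-N)-\frac12z^2$ has the properties
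\[
 \rho_t=zw_t,\qquad\na\rho=z\na w,\qquad\tfrac12z^2\le\rho\le\tfrac12(w-N)^2.
\]
We test the equation for $w$ with $\chi^2z$. In the terms containing $\na\chi^2$ we integrate by parts once more, which produces no boundary terms because $\frac{\pa\chi}{\pa\nu}=0$. This gives
\begin{align*}
 \frac d{dt}\io\chi^2\rho+D\io\chi^2|\na z|^2
 &=\io\rho\cdot\big\{(\chi^2)_t+D\Del\chi^2\big\}-(d-D)\io\chi^2\na z\cdot\na v\\
 &\quad+(d-D)\io(v-\bar v_{2r})\big\{\na z\cdot\na\chi^2+z\Del\chi^2\big\}+\io\chi^2zf.
\end{align*}
By (\ref{b}), $|\na z\cdot\na v|\le2\sqrt b\,|\na z||\na v|$ a.e. Since $|z|\le|w-N|$, Young's inequality therefore leads to
\[
 \frac d{dt}\io\chi^2\rho+\frac D2\io\chi^2|\na z|^2\le C\int_{\Om_{2r}}\Big\{\frac{(w-N)^2}{r^2}+\frac{(v-\bar v_{2r})^2}{r^2}+b|\na v|^2+r^2N^2\Big\}.
\]
Integrating in time, we infer that
\[
 Z(r)\le C\Big\{\|w-N\|_{Q_{2r}}+S(2r)+r\big\|\sqrt b\,\na v\big\|_{Q_{2r}}+r^2N\Big\}.
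\]
Here $S(2r)\le CE(2r)$ by Lemma \ref{Lav}. The left inequality in (\ref{av}) and (\ref{en1}), both used with radius $2r$, show that $r\|\sqrt b\,\na v\|_{Q_{2r}}\le C\{E(4r)+r^2N\}$.
\end{proof}

We can now show that $w$ acts on the oscillation of $v$ only through the factor $\sqrt\kappa$.

\begin{lem}\label{Ldecay}
For all $r\in(0,\frac R{4\ell}]$ and $\theta\in(0,\frac14]$,
\begin{equation}\label{decay}
 E(\theta r)\le C\sqrt\theta\,E(r)+C\theta^{-\frac{n+3}2}\Big\{\sqrt\kappa\,\big(E(r)+E(2r)+Z(\ell r)\big)+r^2N\Big\}.
\end{equation}
\end{lem}
\begin{proof}
Fix $t\in I_r$, and write $P:=P_r(t)$ and $c:=\av v_P\in[0,K]$. In $\Om\times I_r^A(t)$ we let
\[
 \eta:=1-\frac{4z^2}{A^2}\in[0,1]\qquad\mbox{and}\qquad V:=(v-c)\Big(1-\frac{v+c}{2A}\Big).
\]
Since $\na V=(1-\frac vA)\na v$, the flux can be decomposed as
\[
 b\na v=\na v+\na g+F,\qquad g:=\eta V-(v-c),\qquad F:=\Big\{b-\eta\Big(1-\frac vA\Big)\Big\}\na v-V\na\eta.
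\]
From $|V|\le K$, $|V-(v-c)|\le\kappa|v-c|$ and $1-\eta\le\frac{2|z|}A$ we obtain
\begin{equation}\label{g}
 |g|\le2\kappa|z|+\kappa|v-c|.
\end{equation}
Where $|z|<\frac A2$, (\ref{b}) shows that
\[
 \Big|b-\eta\Big(1-\frac vA\Big)\Big|=\Big|\frac zA+(1-\eta)\Big(1-\frac vA\Big)\Big|\le\frac{3|z|}A\le\frac{6\sqrt b\,|z|}A.
\]
Where $|z|=\frac A2$ we have $\eta=0$, and the same final bound holds because $b\le\sqrt{2b}\le3\sqrt b$. As $|\na\eta|=\frac8{A^2}|z||\na z|$, it follows that
\begin{equation}\label{F}
 K|F|\le6\kappa|z|\sqrt b\,|\na v|+8\kappa^2|z||\na z|\le6\kappa|z|\big(\sqrt b\,|\na v|+|\na z|\big).
\end{equation}
We apply Lemma \ref{Lstep} with $y=v$ and $\mu=A$. Note that $\osc_Pv\le K$, and that $\|z\|_P\le CZ(\ell r)$ by (\ref{incl}). Using (\ref{g}), (\ref{F}), the Cauchy-Schwarz inequality and (\ref{en1}), we find that
\begin{align*}
 e^2(\theta r,t)\le C\theta^2e^2(r,t)+C\theta^{-n-2}\Big\{&\kappa^2e^2(r,t)+\kappa^2Z^2(\ell r)+r^4N^2\\
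 &+\kappa Z(\ell r)\big(e(2r,t)+r^2N+r\|\na z\|_{P_r(t)}\big)\Big\}
\end{align*}
for all $t\in I_r$. We now take the quadratic mean with respect to $t\in I_r$. The quadratic mean of $r\|\na z\|_{P_r(t)}$ is at most $CZ(\ell r)$ by the right inequality in (\ref{av}), and that of $e(2r,t)$ is at most $CE(2r)$. Since $I_{\theta r}\subset I_r$ and $|I_{\theta r}|=\theta^2|I_r|$, the quadratic mean of the left-hand side is at least $\theta E^2(\theta r)$. Hence
\[
 \theta E^2(\theta r)\le C\theta^2E^2(r)+C\theta^{-n-2}\Big\{\kappa\big(E^2(r)+E^2(2r)+Z^2(\ell r)\big)+r^4N^2\Big\},
\]
which implies (\ref{decay}).
\end{proof}

\subsection{A linear bound for nearly maximal values of $w$}
Combining the two directions of influence, we arrive at the main estimate of this paper.

\begin{lem}\label{Lkey}
There are $\tau_0\in(0,\frac{r_0^2}4]$ and $\Gamma\ge1$, depending only on $\Om,D$ and $d$, with the following property. If $(x_0,t_0)\in\bom\times(0,\tm)$, $\tau\in(0,\tau_0]$ and $K>0$ are such that (\ref{H1}) holds with $N=w(x_0,t_0)$, then
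\begin{equation}\label{key}
 N\le\Gamma\cdot\bigg\{K+\tau^{-\frac n2}\sup_{t\in(t_0-\tau,t_0)}\int_{\Om_{\sqrt\tau}}w(\cdot,t)\bigg\}.
\end{equation}
\end{lem}
\begin{proof}
We use the notation of Section \ref{S42}. A number $\kappa_0=\kappa_0(\Om,D,d)\in(0,\frac14]$ will be fixed below. If $\kappa>\kappa_0$, then $N\le A\le K/\kappa_0$, which gives (\ref{key}). We may thus assume that $\kappa\le\kappa_0$, so that (\ref{H2}) holds. Let
\[
 Y:=\sup_{r\in(0,R]}\Big(\frac Rr\Big)^{\frac14}E(r)\qquad\mbox{and}\qquad B:=\|w\|_{Q_R}+R^2N.
\]
Here $Y$ is finite because $v$ is smooth in $\bom\times[t_0-\tau,t_0]$. By Lemma \ref{Lav}, we may apply Lemma \ref{Lw} with $\al=\frac14$ and $H=CY$ to obtain
\begin{equation}\label{k1}
 \|w-N\|_{Q_r}\le C(B+Y)\Big(\frac rR\Big)^{\frac14}\qquad\mbox{for all }r\in(0,R].
\end{equation}
For $r\le\frac R{4\ell}$, (\ref{en2}) then gives $Z(\ell r)\le C(B+Y)(\frac rR)^{\frac14}$. Inserting this into (\ref{decay}), we find $c_1=c_1(\Om,D,d)>0$ such that
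\[
 \Big(\frac R{\theta r}\Big)^{\frac14}E(\theta r)\le c_1\big(\theta^{\frac14}+\theta^{-n-2}\sqrt{\kappa}\,\big)Y+c_1\theta^{-n-2}B
\]
for all $r\in(0,\frac R{4\ell}]$ and $\theta\in(0,\frac14]$. We first fix $\theta$ such that $c_1\theta^{\frac14}\le\frac14$, and then $\kappa_0$ such that $c_1\theta^{-n-2}\sqrt{\kappa_0}\le\frac14$. For the remaining radii $r\in[\frac{\theta R}{4\ell},R]$ we use that $E(r)\le K$. Altogether $Y\le\frac12Y+C(B+K)$, and thus $Y\le C(B+K)$. Now (\ref{k1}) with $r=R$ yields
\[
 N\le\|w-N\|_{Q_R}+\|w\|_{Q_R}\le C\big\{K+\|w\|_{Q_R}+R^2N\big\}\le C\Big\{K+\sqrt{2N\av w_{Q_R}}+\tau_0N\Big\}.
\]
If $\tau_0$ is small enough, Young's inequality turns this into $N\le C\{K+\av w_{Q_R}\}$. Since $R$ is a fixed multiple of $\sqrt\tau$, (\ref{key}) follows from (\ref{incl}) and Lemma \ref{Lgeo} i).
\end{proof}

\section{Boundedness and global solvability}
Over short time intervals, Lemma \ref{Lv} bounds $v$ by a small multiple of $\sup w$ plus known quantities. We first combine this with Lemma \ref{Lkey} at a weighted maximum of $w$.

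\begin{lem}\label{L51}
We have $\|w(\cdot,t)\|_\Li\le C(1+t^{-\frac n2})m(t)$ for all $t\in(0,\tm)$.
\end{lem}
\begin{proof}
By (\ref{mass}) we may assume that $w_0\not\equiv0$. Let $\omega(t):=\min\{t,1\}^{-\frac n2}m(t)$, and fix $\tau_1\in(0,\tau_0]$ such that $(1-2\tau_1)^{-\frac n2}e^{2\tau_1}\le2$. Let $T\in(0,\tm)$. Since $w/\omega\to0$ uniformly as $t\searrow0$, this quotient attains its maximum over $\bom\times(0,T]$ at some point $(x_0,t_0)$. Put $N:=w(x_0,t_0)$ and $\tau:=\tau_1\min\{t_0,1\}$, so that $2\tau<t_0$. For $t\in[t_0-2\tau,t_0]$ we have $\omega(t)\le2\omega(t_0)$ and $m(t)\le2m(t_0)$, and hence
\[
 w(\cdot,t)\le2N\quad\mbox{in }\Om\qquad\mbox{and}\qquad\io w(\cdot,t)\le4m(t_0).
\]
For $t\in[t_0-\tau,t_0]$, we use (\ref{v2}) with $s=t-\frac\tau{4\Gamma}$ to see that
\[
 \|v(\cdot,t)\|_\Li\le K:=C\tau^{-\frac n2}m(t_0)+\frac N{2\Gamma}.
\]
Lemma \ref{Lkey} therefore gives $N\le\frac N2+C\tau^{-\frac n2}m(t_0)$, that is, $N\le C\omega(t_0)$. Thus $w\le C\omega$ in $\Om\times(0,T]$, with $C$ independent of $T$.
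\end{proof}

Near $t=0$, the local mass bound takes the place of (\ref{mass}).

\begin{lem}\label{L52}
We have $\|w(\cdot,t)\|_\Li\le C\|w_0\|_\Li$ for all $t\in(0,\tm)$.
\end{lem}
\begin{proof}
Again assume that $w_0\not\equiv0$. Let $t_1:=\min\{\tau_0,\frac1{2\Gamma}\}$. For $t\ge t_1$ the claim follows from Lemma \ref{L51}. Given $T\in(0,t_1]\cap(0,\tm)$, let $N=w(x_0,t_0)$ be the maximum of $w$ over $\bom\times[0,T]$. If $t_0=0$, there is nothing to prove. Otherwise, (\ref{v1}) shows that (\ref{H1}) holds with $\tau:=\frac{t_0}2$ and $K:=\|w_0\|_\Li+\frac N{2\Gamma}$. Lemma \ref{Lkey}, together with Lemma \ref{Lmass} for $r=\sqrt\tau$, then yields $N\le\frac N2+C\|w_0\|_\Li$.
\end{proof}

\noindent
{\bf Remark.}\quad
Constant solutions show that Lemma \ref{L52} is optimal up to the constant. The same is true of Lemma \ref{L51}. For $t\ge1$ this is because $\|w(\cdot,t)\|_\Li\ge m(t)/|\Om|$ for every solution. For small $t$, let $r:=c\sqrt t$ with a large constant $c=c(\Om,D,d)$, and let $w_0$ be supported in $\Om_r$. Then (\ref{locmass}) and (\ref{mass}) give $\int_{\Om_{2r}}w(\cdot,t)\ge\frac12\io w_0$. Hence $\|w(\cdot,t)\|_\Li\ge\frac1Ct^{-\frac n2}\io w_0$, whatever the mass.

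\medskip
Once $w$ is bounded, the equation for $v$ is uniformly parabolic, and Lemma \ref{Lw} transfers H\"older continuity from $v$ to $u$.

\begin{lem}\label{L53}
We have $\tm=\infty$, and $\na u$ and $\na v$ are bounded in $\Om\times(1,\infty)$.
\end{lem}
\begin{proof}
Fix $\sigma\in(0,\frac15)$ with $5\sigma<\tm$. In this proof, constants may depend on $\sigma$ and on the data, but not on time. By Lemma \ref{L52} and Lemma \ref{Llin} i), $v$ is bounded in $C^{\gamma,\frac\gamma2}(\bom\times[2\sigma,\tm))$ for some $\gamma\in(0,1)$. With $R:=\min\{r_0,\sqrt{D\sigma}\}$, Lemma \ref{Lw} thus provides $c_1>0$ such that
\[
 \|w-w(x_0,t_0)\|_{Q_r}\le c_1r^\gamma\qquad\mbox{for all $r\in(0,R]$ and }(x_0,t_0)\in\bom\times[3\sigma,\tm).
\]
Let $(x_1,t_1)$ be a second such point, with $t_1\le t_0$ and $0<r:=|x_1-x_0|+\sqrt{D(t_0-t_1)}\le\frac R2$. The cylinder $Q_r$ belonging to $(x_1,t_1)$ lies in the cylinder $Q_{2r}$ belonging to $(x_0,t_0)$, so that $|w(x_1,t_1)-w(x_0,t_0)|\le Cc_1r^\gamma$. Hence $u=w-v$ is bounded in $C^{\gamma,\frac\gamma2}(\bom\times[3\sigma,\tm))$.

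Lemma \ref{Llin} ii), with $y=v$, $a=d+u$ and $F=0$, now gives a uniform H\"older bound for $\na v$ for $t\ge4\sigma$. A second application, with $y=u$, $a=D$, $F=-u\na v$ and no source term, bounds $\na u$ for $t\ge5\sigma$. By (\ref{ext}), $\tm=\infty$.
\end{proof}

\section{Uniqueness of weak solutions. Proof of Theorems \ref{T1} and \ref{T2}}
In the class from Theorem \ref{T2}, the flux $(d+\tilde u)\na\tilde v$ is not known to be square integrable, so that $\tilde v$ cannot be used directly as a test function. The following commutator estimate replaces this step.

\begin{lem}\label{Lcom}
Let $a\in W^{1,2}(\Om)$ with $a\ge d$, and let $V\in W^{1,2}(\Om)\cap L^\infty(\Om)$. Then
\[
 \io a\na V\cdot\na e^{2h\Del}V\ge d\io|\na e^{h\Del}V|^2+\delta_h\qquad\mbox{for all }h\in(0,1),
\]
where $|\delta_h|\le C\|a\|_{W^{1,2}(\Om)}\|V\|_\Li\|\na V\|_\Lt$ and $\delta_h\to0$ as $h\searrow0$.
\end{lem}
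\begin{proof}
As $aV\in W^{1,1}(\Om)\cap L^2(\Om)$, integration by parts and the symmetry of $e^{h\Del}$ give
\[
 \io\na(aV)\cdot\na e^{2h\Del}V=\io\na e^{h\Del}(aV)\cdot\na e^{h\Del}V.
\]
With ${\cal R}_ha:=\na e^{h\Del}(aV)-a\na e^{h\Del}V$, we therefore have
\begin{gather*}
 \io a\na V\cdot\na e^{2h\Del}V=\io a|\na e^{h\Del}V|^2+\delta_h,\\
 \delta_h:=\io{\cal R}_ha\cdot\na e^{h\Del}V-\io V\na a\cdot\na e^{2h\Del}V.
\end{gather*}
Now ${\cal R}_ha(x)=\io\na_xG(x,x',h)(a(x')-a(x))V(x')\,dx'$. Extending $a$ to an element of $W^{1,2}(\R^n)$, from (\ref{kernel}) and Minkowski's inequality we obtain
\begin{align*}
 \|{\cal R}_ha\|_\Lt&\le C\|V\|_\Li\int_{\R^n}h^{-\frac{n+1}2}e^{-\frac{|\xi|^2}{Ch}}\|a(\cdot+\xi)-a\|_{L^2(\R^n)}\,d\xi\\
 &\le C\|V\|_\Li\|a\|_{W^{1,2}(\Om)}.
\end{align*}
This holds for all $a\in W^{1,2}(\Om)$, and it gives the bound for $\delta_h$. Since the heat semigroup is strongly continuous on $W^{1,2}(\Om)$, we have ${\cal R}_ha\to V\na a$ in $L^2(\Om)$ for $a\in C^\infty(\bom)$. By density this extends to all $a\in W^{1,2}(\Om)$, and hence $\delta_h\to0$.
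\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(u,v)$ be the global solution from Lemma \ref{Lloc} and Lemma \ref{L53}, for any fixed $p>\max\{n,2\}$. Fix $T>0$, and put $V:=\tilde v-v$, $W:=\tilde u+\tilde v-w$ and $a:=d+\tilde u$. Then $V$ and $W$ are weak solutions of
\begin{align*}
 V_t&=\na\cdot\big(a\na V+(W-V)\na v\big)+W-2V,\\
 W_t&=\na\cdot\big(D\na W+(d-D)\na V\big)+W-2V,
\end{align*}
with zero flux through $\pO$ and zero initial data. We have $\na v\in L^\infty((0,T);L^p(\Om))$, and $W^{1,2}(\Om)$ embeds compactly into $L^{\frac{2p}{p-2}}(\Om)$. For each $\eps>0$, Ehrling's lemma thus provides $c_\eps>0$ such that
\begin{equation}\label{u1}
 \io(W-V)^2|\na v|^2\le\eps\io\big(|\na W|^2+|\na V|^2\big)+c_\eps\io(W^2+V^2)\qquad\mbox{a.e.~in }(0,T).
\end{equation}
Each of the functions $t\mapsto\io V\psi_k$ has an absolutely continuous representative which vanishes at $t=0$. We multiply its derivative by $e^{-2h\lambda_k}\io V\psi_k$, integrate in time, and sum over $k$. This is legitimate because $V$ is bounded, its flux is integrable, and $\sum_ke^{-2h\lambda_k}\|\psi_k\|_{C^1(\bom)}<\infty$. For a.e.~$t\in(0,T)$ and all $h\in(0,1)$ we obtain
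\[
 \frac12\io|e^{h\Del}V(\cdot,t)|^2=-\int_0^t\!\io\big(a\na V+(W-V)\na v\big)\cdot\na e^{2h\Del}V+\int_0^t\!\io(W-2V)e^{2h\Del}V.
\]
We apply Lemma \ref{Lcom} and let $h\searrow0$. The bound for $\delta_h$ is integrable in time, so that dominated convergence applies. After using Young's inequality we arrive at
\begin{equation}\label{u2}
 \io V^2(\cdot,t)+d\int_0^t\!\io|\na V|^2\le\frac1d\int_0^t\!\io(W-V)^2|\na v|^2+\int_0^t\!\io W^2.
\end{equation}
Since $W_t\in L^2((0,T);(W^{1,2}(\Om))^\star)$, the equation for $W$ may be tested with $W$, and this gives
\begin{equation}\label{u3}
 \io W^2(\cdot,t)+D\int_0^t\!\io|\na W|^2\le\frac{(d-D)^2}D\int_0^t\!\io|\na V|^2+4\int_0^t\!\io(W^2+V^2).
\end{equation}
Choose $\beta>0$ with $\beta\frac{(d-D)^2}D\le\frac d2$, add $\beta$ times (\ref{u3}) to (\ref{u2}), and use (\ref{u1}) with $\eps:=d\min\{\frac d2,\beta D\}$. All gradient terms on the right are then absorbed, and Gronwall's lemma shows that $V=W=0$ a.e.~in $\Om\times(0,T)$.
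\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The solution from Lemma \ref{Lloc} is global by Lemma \ref{L53}. By the uniqueness just proved, it does not depend on $p$. The estimates (\ref{est1}) and (\ref{est2}) follow from Lemma \ref{L52} and Lemma \ref{L51}.
\end{proof}

\section{Large time behavior. Proof of Theorem \ref{T3}}
When $D\lambda_1\ge1$, the system has a quadratic Lyapunov functional.

\begin{lem}\label{L71}
If $D\lambda_1\ge1$, then $u(\cdot,t)\to\av{u_0}_\Om$ and $v(\cdot,t)\to\av{u_0}_\Om$ in $L^\infty(\Om)$ as $t\to\infty$.
\end{lem}
\begin{proof}
Let $U:=u-\av u_\Om$ and $V:=v-\av v_\Om$. For functions of mean zero, put $\|\vp\|_\star^2:=\sum_{k\ge1}\lambda_k^{-1}(\io\vp\psi_k)^2$, so that $\|\vp\|_\star^2\le\frac1{\lambda_1}\io\vp^2\le D\io\vp^2$. From $(U+V)_t=\Del(DU+dV)+U-V$ we obtain
\[
 \frac12\frac d{dt}\|U+V\|_\star^2=-\io(DU+dV)(U+V)+\|U\|_\star^2-\|V\|_\star^2\le-(D+d)\io UV,
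\]
while
\begin{equation}\label{s1}
 \frac12\frac d{dt}\io V^2\le-d\io|\na v|^2-\io V^2+\io UV.
\end{equation}
Therefore
\[
 \frac d{dt}\bigg\{\frac1{D+d}\|U+V\|_\star^2+\io V^2\bigg\}\le-2d\io|\na v|^2,
\]
and hence $\int_0^\infty\io|\na v|^2<\infty$. By the first equation in (\ref{0}) and the inequalities of Young and Poincar\'e,
\[
 \frac d{dt}\io U^2+D\lambda_1\io U^2\le\frac1D\|u\|^2_\Li\io|\na v|^2.
\]
The right-hand side is integrable over $(0,\infty)$ by (\ref{est1}), so that $U(\cdot,t)\to0$ in $L^2(\Om)$. Then (\ref{s1}) shows that also $V(\cdot,t)\to0$ in $L^2(\Om)$. The gradient bounds from Lemma \ref{L53} make both limits uniform. Finally, $\av u_\Om=\av{u_0}_\Om$ and $\av v_\Om\to\av{u_0}_\Om$.
\end{proof}

In the complementary case, the stationary problem reduces to a scalar equation with mountain pass structure.

\begin{lem}\label{L72}
If $D\lambda_1<1$, then (\ref{0}) has a smooth positive nonconstant steady state.
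\end{lem}
\begin{proof}
Choose $M>D$ so large that $\frac{M/D-1}{M+d}>\lambda_1$, and let ${\cal U}(s):=Me^{(s-M)/D}$. The strictly convex function ${\cal U}(s)-s$ is positive at $s=0$, and it vanishes with positive slope at $s=M$. It thus has exactly one further zero $s_0\in(0,M)$, where its slope is negative. The function $\Phi(s):=D{\cal U}(s)+ds-(D+d)s_0$ maps $[s_0,\infty)$ diffeomorphically onto $[0,\infty)$, and we define $h$ on $[0,\infty)$ by $h(\Phi(s)):={\cal U}(s)-s$. Then
\[
 h'(\Phi(s))=\frac{{\cal U}(s)/D-1}{{\cal U}(s)+d}
\]
increases from a negative value $-c_1$ to the limit $\frac1D$. We extend $h$ by setting $h(\xi):=-c_1\xi$ for $\xi<0$. The zeros of $h$ are $0$ and $y_\star:=\Phi(M)$, and $h'(y_\star)>\lambda_1$. Moreover, there are $c_2,c_3>0$ such that
\begin{equation}\label{h}
 |h(\xi)|\le c_2|\xi|\qquad\mbox{and}\qquad h(\xi)\ge c_3|\xi|-c_2\qquad\mbox{for all }\xi\in\R.
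\end{equation}
Consider the $C^1$ functional
\[
 J(y):=\frac12\io|\na y|^2-\io\int_0^yh(\xi)\,d\xi,\qquad y\in W^{1,2}(\Om).
\]
If $J'(y_k)\to0$, then testing with $1$ and using (\ref{h}) bounds $(y_k)$ in $L^1(\Om)$. Testing with $y_k$ and using Ehrling's lemma then bounds $(y_k)$ in $W^{1,2}(\Om)$. By compactness of the embedding into $L^2(\Om)$, $J$ satisfies the Palais-Smale condition. Since $h'(0)<0$ and $h$ grows linearly, $J$ has a positive infimum on each sufficiently small sphere around $0$.

Fix $s_1>1$ with $J(s_1y_\star)<0$, and let $j(s,\eps):=J(s(y_\star+\eps\psi_1))$. On $[0,s_1]$, the function $j(\cdot,0)$ attains its maximum only at $s=1$. The point $(1,0)$ is a critical point of $j$, and the Hessian there is the negative definite matrix ${\rm diag}(-h'(y_\star)y_\star^2|\Om|,\,\lambda_1-h'(y_\star))$. For small $\eps>0$ we therefore have
\[
 \max_{s\in[0,s_1]}j(s,\eps)<J(y_\star)\qquad\mbox{and}\qquad j(s_1,\eps)<0.
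\]
The mountain pass theorem (\cite{AR}) now yields a critical point $y$ with $0<J(y)<J(y_\star)$. It is not constant, since the only constant critical points are $0$ and $y_\star$. Testing with $\min\{y,0\}$ shows that $y\ge0$, and by elliptic regularity $y$ is a smooth solution of the Neumann problem for $-\Del y=h(y)$. The positive functions $v:=\Phi^{-1}(y)$ and $u:={\cal U}(v)$ then satisfy the boundary conditions, as well as $D\na u=u\na v$ and $\na\cdot((d+u)\na v)=\Del y=v-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Combine Lemma \ref{L71} and Lemma \ref{L72}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Am} {\sc Amann, H.}: Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: {\em Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. {\bf 133}, 9--126 (1993)
\bibitem{AR} {\sc Ambrosetti, A., Rabinowitz, P.H.}: Dual variational methods in critical point theory and applications. {\em J. Funct. Anal.} {\bf 14}, 349--381 (1973)
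\bibitem{Cam} {\sc Campanato, S.}: Equazioni paraboliche del secondo ordine e spazi ${\cal L}^{2,\theta}(\Omega,\delta)$. {\em Ann. Mat. Pura Appl.} {\bf 73}, 55--102 (1966)
\bibitem{DiB} {\sc DiBenedetto, E.}: {\em Degenerate Parabolic Equations}. Springer, New York, 1993
\bibitem{DL} {\sc DiPerna, R.J., Lions, P.-L.}: Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent. Math.} {\bf 98}, 511--547 (1989)
\bibitem{EI} {\sc Eidel'man, S.D., Ivasishen, S.D.}: Investigation of the Green matrix for a homogeneous parabolic boundary value problem. {\em Trans. Moscow Math. Soc.} {\bf 23}, 179--242 (1970)
\bibitem{Heg} {\sc Hegenbart, M.}: Global existence of weak solutions in a Keller-Segel system with local anisotropy and nonlinear diffusion. arXiv:2610.11462 (2026)
\bibitem{HV} {\sc Herrero, M.A., Vel\'azquez, J.J.L.}: A blow-up mechanism for a chemotaxis model. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 24}, 633--683 (1997)
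\bibitem{KS} {\sc Keller, E.F., Segel, L.A.}: Initiation of slime mold aggregation viewed as an instability. {\em J. Theoret. Biol.} {\bf 26}, 399--415 (1970)
\bibitem{LMPC} {\sc Liebchen, B., Marenduzzo, D., Pagonabarraga, I., Cates, M.E.}: Clustering and pattern formation in chemorepulsive active colloids. {\em Phys. Rev. Lett.} {\bf 115}, 258301 (2015)
\bibitem{Lie1} {\sc Lieberman, G.M.}: H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions. {\em Ann. Mat. Pura Appl.} {\bf 148}, 77--99 (1987)
\bibitem{Lie2} {\sc Lieberman, G.M.}: {\em Second Order Parabolic Differential Equations}. World Scientific, Singapore, 1996
\bibitem{LNT} {\sc Lin, C.-S., Ni, W.-M., Takagi, I.}: Large amplitude stationary solutions to a chemotaxis system. {\em J. Differential Equations} {\bf 72}, 1--27 (1988)
\bibitem{NSY} {\sc Nagai, T., Senba, T., Yoshida, K.}: Application of the Trudinger-Moser inequality to a parabolic system of chemotaxis. {\em Funkcial. Ekvac.} {\bf 40}, 411--433 (1997)
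\bibitem{Nash} {\sc Nash, J.}: Continuity of solutions of parabolic and elliptic equations. {\em Amer. J. Math.} {\bf 80}, 931--954 (1958)
\bibitem{PV} {\sc Porzio, M.M., Vespri, V.}: H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations. {\em J. Differential Equations} {\bf 103}, 146--178 (1993)
\bibitem{SWY} {\sc Shi, F., Wang, W., Yang, G.}: Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707 (2026)
\bibitem{TW1} {\sc Tao, Y., Winkler, M.}: Suppression of blow-up by local anisotropy of signal production in the Keller-Segel system. {\em J. Math. Pures Appl.} (2025)
\bibitem{TW2} {\sc Tao, Y., Winkler, M.}: Preventing $L^p$ blow-up by local anisotropy of signal production in the Keller-Segel system with strongly differing diffusion rates. arXiv:2606.06009 (2026)
\bibitem{Win} {\sc Winkler, M.}: Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system. {\em J. Math. Pures Appl.} {\bf 100}, 748--767 (2013)
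\bibitem{Zhao} {\sc Zhao}: Boundedness facilitated by large diffusion rate of cells in the Keller-Segel model with anisotropic signal production (2026). Cited after \cite{Heg}
\end{thebibliography}
\end{document}
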